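\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\scX}{\mathscr{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\hR}{\widehat{R}}
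\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Weights of forms and Kaledin's conjecture]{Weights of Forms, Frobenius Splitting, and a Short Proof of Kaledin's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xu and Zhuang that a non-degenerate reflexive form on a klt singularity remains non-degenerate on the stable degeneration, and of its consequence, Kaledin's conjecture. The main step is a rough slope bound for the tangent sheaf of a Fano variety, proved by Frobenius splitting. Its error disappears when the singularity is multiplied by a large affine space. The argument uses no K\"ahler--Einstein metrics, orbifold sheaves, weak positivity theorems or deformation theory.
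\end{abstract}

\maketitle

\section{Introduction}

Every klt singularity $x\in X=\Spec(R)$ carries a distinguished valuation $v$, the minimizer of Li's normalized volume \cite{Li18}. By the stable degeneration theorem \cite{Blu18,LX18,Xu20,XZ21,XZ25}, the ring $\gr_vR$ is finitely generated, and $X_0=\Spec(\gr_vR)$ is a K-semistable Fano cone. It is known as the \emph{stable degeneration} of $x\in X$. The purpose of this paper is to give a simpler proof of the following two theorems of Xu and Zhuang \cite[Theorems 1.1 and 1.2]{XZ26a}.

\begin{thm}[see Theorem \ref{thm:nondeg}]\label{main:nondeg}
A non-degenerate reflexive $p$-form $\sigma$ on a klt singularity $x\in X$ specializes to a non-degenerate reflexive $p$-form $\sigma_0$ on the stable degeneration $x_0\in X_0$.
\end{thm}

Non-degeneracy means that $p$ divides $n=\dim X$ and that $\sigma^{n/p}$ has no zero on the smooth locus. A klt singularity together with a closed non-degenerate $2$-form is a \emph{symplectic singularity} \cite{Bea00}. It is \emph{conical} if the form is homogeneous for a good torus action.

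\begin{thm}[Kaledin's conjecture, see Theorem \ref{thm:Kaledin}]\label{main:Kaledin}
The formal completion of a symplectic singularity is isomorphic to that of a conical one. Conical symplectic singularities are K-semistable Fano cones.
\end{thm}

We obtain both results in their strong forms \cite[Theorems 5.11 and 6.2]{XZ26a}. As in that paper, they rest on a lower bound for the weights of forms.

\begin{thm}[see Theorem \ref{thm:weight}]\label{main:weight}
On a K-semistable Fano cone $(X;\xi)$ of dimension $n$, every nonzero homogeneous reflexive $p$-form has $\xi$-weight at least $\frac pn A_X(\xi)$.
\end{thm}

We derive this sharp inequality from a rough one. On a Fano variety $D$, we normalize degrees so that $\deg(-K_D)=1$.

\begin{thm}[see Section \ref{s:slope}]\label{main:slope}
Let $D$ be a klt Fano variety of dimension $N\ge2$, with stability threshold $\delta(D)$. Then
\[
\mu_{\max}(T_D)\le 1-\min\{1,\delta(D)\}+\frac1{N-1}.
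\]
\end{thm}

In \cite{XZ26a}, the weight bound comes from the semistability of the canonical extension of an orbifold cotangent sheaf. Guenancia proves this in an appendix there, using the Yau--Tian--Donaldson correspondence and singular K\"ahler--Einstein metrics. Theorem \ref{main:Kaledin} is then deduced from the rigidity of symplectic degenerations, due to Namikawa and Odaka \cite{NO25}, and from a study of maximal tori in formal automorphism groups.

Recently Papazachariou \cite{Pap26} and Xu--Zhuang \cite{XZ26b} found algebraic proofs that K-semistable Fano varieties have semistable tangent sheaves, and \cite{Pap26} also treats the canonical extension. Those semistability statements concern varieties with $\delta\ge1$ and no boundary, whereas the approximations of an irrational minimizer only have $\delta$ close to $1$. We use no result of these two papers, but our proof of Theorem \ref{main:slope} shares their plan, which is to bound from both sides the average slope of anticanonical sections over the leaf space of a destabilizing foliation. It also shares several of their devices. Both papers map the leaf space finitely onto a projective space. Growth under multiplication is measured in \cite{Pap26}, and globally generated subsheaves are used in \cite[Section 4]{XZ26b}. A jet bundle argument for a related count is reported in \cite{XZ26b}, where it is credited to a note of Langer. Our products with affine spaces are the local form of the iterated cones of \cite[Section 5]{Pap26}, which appear for polytopes in \cite{FHK23}.

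The proof given here is shorter for four reasons.
\begin{enumerate}
\item The upper bound for the average slope comes from factoring one Frobenius splitting through the quotient by the foliation (Proposition \ref{prop:Frob}). This replaces filtrations of the section ring, their log canonical slopes, and weak positivity. Frobenius also occurs in \cite{Pap26}, but for the opposite bound.
\item The dimension will tend to infinity, so an elementary count with a small loss suffices (Lemma \ref{lem:count}). No sharp inequality of Le Potier--Simpson type is needed.
\item A nearly extremal very ample divisor (Lemma \ref{lem:proj}) replaces positive intersection products and Fujita approximation. The extremal problem is the one studied by Lehmann and Xiao \cite{LeX19}, but we do not have to solve it.
\item We lift the Euler field of $X_0$ to $X$ by correcting a primitive of $\sigma$ finitely many times. This replaces both the rigidity theorem and the study of maximal tori. The vector field dual to a primitive was already used by Kaledin \cite{Kal06}, and the final splitting into eigenspaces is as in \cite[Section 4]{XZ26a}.
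\end{enumerate}

\subsection*{Sketch of proof}
Normalize $A_X(\xi)=n$, and consider a $p$-form of weight $w$ on the cone $X$. The cone $X\times\bA^k$ is again K-semistable. Its Reeb vector can be approximated by one-parameter subgroups acting freely in codimension one, so the quotients $D$ have no boundary and satisfy $\delta(D)\ge1-o(1)$. The form gives a rank one subsheaf of $\wedge^{n-p}T_D$, and Theorem \ref{main:slope} yields
\[
\frac{n-w}{n+k}\le\frac{n-p}{n+k-2}.
\]
Letting $k\to\infty$ gives $w\ge p$, which is Theorem \ref{main:weight}.

Now let $\sigma$ be a non-degenerate form on any klt singularity. Its initial form $\sigma_0$ has weight at least $p$, while the initial form of $\sigma^{n/p}$ has weight exactly $n$. Hence $\sigma_0^{n/p}$ cannot vanish, and Theorem \ref{main:nondeg} follows. In the symplectic case we find a primitive of $\sigma$ with initial form $\frac12\iota_\xi\sigma_0$. The eigenspaces of the dual vector field give the cone structure.

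\medskip

Section \ref{s:local} recalls the stable degeneration theorem and proves two lemmas on cones. Section \ref{s:forms} describes specializations as initial forms. Theorem \ref{main:slope} is proved in Section \ref{s:slope}, Theorems \ref{main:weight} and \ref{main:nondeg} in Section \ref{s:nondeg}, and Theorem \ref{main:Kaledin} in Section \ref{s:Kaledin}.

\subsection*{Notation and Conventions}
The ground field is $\bC$, except in the proof of Proposition \ref{prop:Frob}. A singularity is an affine variety with a closed point. A (reflexive) $p$-form on a normal variety $X$ is a section of $\Omega^{[p]}_X$, that is, a regular $p$-form on the smooth locus. An open subset is \emph{big} if its complement has codimension at least two. Contraction and Lie derivative are written $\iota$ and $\cL$.

\section{Local K-stability theory}\label{s:local}

\subsection{Stable degeneration theorem}

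Let $x\in X=\Spec(R)$ be a klt singularity of dimension $n$. For a real valuation $u$ centered at $x$, with log discrepancy $A_X(u)$, put
\[
\fa_\lambda(u)=\{f\in R\mid u(f)\ge\lambda\},\qquad \gr_uR=\bigoplus_\lambda\fa_\lambda(u)/\fa_{>\lambda}(u),
\]
\[
\vol(u)=\lim_{\lambda\to\infty}\frac{n!}{\lambda^n}\dim R/\fa_\lambda(u),\qquad \hvol(u)=A_X(u)^n\vol(u),
\]
with $\hvol(u)=\infty$ if $A_X(u)=\infty$.

An effective action of a torus $\bT$ on $x\in X$ is \emph{good} if every orbit closure contains $x$. In that case $X$ is called a \emph{Fano cone}, and $\bT$-eigenvectors are called \emph{homogeneous}. A \emph{Reeb vector} is a real cocharacter $\xi$ that is positive on all characters occurring in $\fm_x$. The lowest $\xi$-weight of a function defines a valuation $\wt_\xi$, whose invariants we denote by $A_X(\xi)$ and $\hvol(\xi)$. The pair $(X;\xi)$ is \emph{K-semistable} if $\wt_\xi$ minimizes $\hvol$.

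A homogeneous generator of $\cO_X(lK_X)$ has $\xi$-weight $lA_X(\xi)$, see \cite[Section 2]{LX18}. Thus $A_X(\xi)$ is linear in $\xi$. As the volume is monotone and homogeneous, $\hvol(\xi)$ is continuous in $\xi$.

Let $v$ be a quasi-monomial valuation of rational rank $r$. A \emph{log smooth model adapted to $v$} is a resolution $Y\to X$ with a divisor $E=E_1+\dots+E_r$ such that the union of $E$ and the exceptional locus is a simple normal crossing divisor, and $v$ is monomial at a generic point $\eta$ of $\bigcap E_i$. We identify the monomial valuations centered at $\eta$ with their weight vectors in $\bR^r_{>0}$. The entries of $v$ are linearly independent over $\bQ$.

\begin{thm}[Stable degeneration]\label{thm:SDC}
Let $x\in X=\Spec(R)$ be a klt singularity of dimension $n$.
\begin{enumerate}
\item The function $\hvol$ has a minimizer $v$. It is quasi-monomial and unique up to scaling \cite{Blu18,Xu20,XZ21}.
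\item The ring $R_0=\gr_vR$ is finitely generated. Let $\bT_0$ be the torus whose character lattice is the value group of $v$, and let $\xi$ be the inclusion of this lattice in $\bR$. Then $(X_0=\Spec(R_0);\xi)$ is a K-semistable Fano cone of dimension $n$ \cite{LX18,XZ25}.
\item On a log smooth model adapted to $v$, every divisorial monomial valuation close enough to $v$ is given by a Koll\'ar component \cite[Proposition 2.59]{LX18}, \cite[Theorem 1.2]{LX20}.
\end{enumerate}
\end{thm}

A Koll\'ar component is the exceptional divisor of a plt blowup of $x$. We need part (3) only to state Theorem \ref{thm:nondeg} in the same terms as \cite{XZ26a}.

\subsection{Products and quotients of cones}

\begin{lem}\label{lem:product}
Let $(X;\xi)$ be a K-semistable Fano cone of dimension $n$ with $A_X(\xi)=n$. Then $(X\times\bA^k;(\xi,1,\dots,1))$ is K-semistable.
\end{lem}

\begin{proof}
By induction we may take $k=1$. Let $z$ be the coordinate on $\bA^1$. By uniqueness, the minimizer $u'$ on $X\times\bA^1$ is invariant under the scaling of $z$. Hence $u'(\sum f_iz^i)=\min_i\{u(f_i)+ib\}$, where $b>0$ and $u$ is a quasi-monomial valuation centered at $x$. Any valuation of this shape has log discrepancy $A_X(u)+b$ and volume $\vol(u)/b$, so
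\[
\hvol(u')=\hvol(u)\cdot\frac{(1+y)^{n+1}}{y},\qquad y=\frac b{A_X(u)}.
\]
The first factor is smallest for $u=\wt_\xi$, and the second for $y=1/n$.
\end{proof}

Let $D$ be a klt Fano variety of dimension $N$. We recall some facts from \cite{FO18,BJ20}. For a prime divisor $G$ over $D$, the distribution of $\ord_G/m$ on $H^0(-mK_D)$ converges to a probability measure $\nu_G$. If $S(G)$ is its mean, then its support lies in $[0,(N+1)S(G)]$. The \emph{stability threshold} is $\delta(D)=\inf_GA_D(G)/S(G)$. By \cite[Theorems A and C]{BJ20}, if $0<\delta<\delta(D)$ and $m$ is large and divisible, then
\begin{equation}\label{eq:basis}
\Big(D,\ \frac{\delta}{md}\sum_{i=1}^d\dv(s_i)\Big)\text{ is klt for every basis }s_1,\dots,s_d\text{ of }H^0(-mK_D).
\end{equation}

Suppose that an integral Reeb vector $\zeta$ on a Fano cone $X=\Spec(R)$ generates a $\bG_m$-action that is free on a big open subset. Grade $R$ by $\zeta$. Then the quotient $D=\Proj(R)$ is a klt Fano variety, and there is an ample $\bQ$-Cartier Weil divisor $L$ with
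\begin{equation}\label{eq:cone}
R=\bigoplus_{i\ge0}H^0(D,iL),\qquad -K_D\sim_\bQ A_X(\zeta)L,
\end{equation}
see \cite{Kol04} and \cite[Section 2.4]{LX20}. The next lemma is a variant of the approximation result in \cite[Section 2.2]{XZ26a}. We prove it with the ray of valuations introduced in \cite{Li17}.

\begin{lem}\label{lem:delta}
Let $(X;\xi)$ be a K-semistable Fano cone of dimension $n\ge2$. Let $\zeta_j$ be integral Reeb vectors that act freely on big open subsets, with $\zeta_j/j\to\xi$. Then their quotients $D_j$ satisfy $\liminf_j\delta(D_j)\ge1$.
\end{lem}

\begin{proof}
Fix $0<\delta<1$, and then $b>0$ so small that
\[
\gamma:=(1+\delta b)^n(1-nb+n^4b^2)<1.
\]
Write $\zeta=\zeta_j$ and $D=D_j$, and suppose that $A_D(G)\le\delta S(G)$ for some $G$. For $t\ge0$, define a valuation centered at $x$ by
\[
u_t\Big(\sum s_i\Big)=\min_{s_i\ne0}\Big\{\frac{i}{A_X(\zeta)}+t\ord_G(s_i)\Big\},\qquad s_i\in H^0(D,iL).
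\]
Then
\[
A_X(u_t)=1+tA_D(G),\qquad \vol(u_t)=\vol(u_0)\int(1+t\lambda)^{-n}\,\rd\nu_G(\lambda).
\]
Indeed, if $L$ is Cartier, then $u_t$ is monomial along the zero section and the preimage of $G$ in the total space of $L^{-1}$ over a resolution of $D$. This gives the first formula. The general case reduces to this one by the quasi-\'etale quotient $X\to X/\mu_l$, where $lL$ is Cartier. The second formula follows by counting degree by degree, since a section $s$ of degree $i=A_X(\zeta)m$ with $\ord_G(s)=\lambda m$ has $u_t(s)=(1+t\lambda)m$. All large degrees have the same limit distribution, as one sees by multiplying with finitely many fixed sections.

Take $t=b/S(G)$. With respect to $\nu_G$, the function $y=t\lambda$ has mean $b$ and takes values in $[0,nb]$. As $(1+y)^{-n}\le1-ny+n^2y^2$, we obtain
\[
\hvol(\xi)\le\hvol(u_t)\le\gamma\cdot\hvol(\zeta_j).
\]
This is impossible for large $j$, because $\hvol(\zeta_j)\to\hvol(\xi)>0$.
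\end{proof}

\section{Specializations of differential forms}\label{s:forms}

Keep the notation of Theorem \ref{thm:SDC}, and fix a log smooth model $(Y,E)$ adapted to $v$. Let $y_1,\dots,y_r$ be local equations of the $E_i$ at $\eta$. Let $y_{r+1},\dots,y_n\in\cO_{Y,\eta}$ lift a transcendence basis of the residue field $\kappa$. Using the coefficient field that contains $y_{r+1},\dots,y_n$, we write $\widehat\cO_{Y,\eta}=\kappa[\![y_1,\dots,y_r]\!]$.

Near $\eta$, the pullback of a $p$-form $\tau$ on $X$ can have poles only along $E$. It therefore has an expansion
\begin{equation}\label{eq:expansion}
\tau=\sum_{\beta\in\bZ^r}y^\beta\tau_\beta,\qquad \tau_\beta\in\bigoplus_{i_1<\dots<i_p}\kappa\cdot\frac{\rd y_{i_1}}{y_{i_1}}\wedge\dots\wedge\frac{\rd y_{i_p}}{y_{i_p}},
\end{equation}
whose exponents are bounded below.

\begin{defn}
Let $w\in\bR^r_{>0}$. The \emph{$w$-weight} of the term $y^\beta\tau_\beta$ is $\langle w,\beta\rangle$. For $\tau\ne0$, let $w(\tau)$ be the least weight of a nonzero term. The \emph{initial form} $\ini_w(\tau)$ is the sum of the terms of that weight.
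\end{defn}

The exterior derivative acts term by term and preserves weights, and weights add under wedge products. Taking initial forms of functions identifies $\gr_wR$ with a subring of $\kappa[y_1,\dots,y_r]$ that has the same fraction field. In particular $\ini_v(\tau)$ is a rational form on $X_0$. It is homogeneous of $\xi$-weight $v(\tau)$. It consists of a single term, since the entries of $v$ are linearly independent over $\bQ$. Consequently,
\begin{equation}\label{eq:nearby}
\ini_w(\tau)=\ini_v(\tau)\quad\text{for all $w$ in a neighborhood of $v$ depending on $\tau$.}
\end{equation}

The following is \cite[Lemma 2.10]{LX18}, in the form that we need.

\begin{lem}\label{lem:gr}
For $w$ close to $v$, the subrings $\gr_wR$ and $R_0$ of $\kappa[y_1,\dots,y_r]$ are equal.
\end{lem}

\begin{proof}
Lift a finite set of homogeneous generators of $R_0$ to elements $g_i\in R$. For $w$ close to $v$ we have $w\ge v/2$ and $\ini_w(g_i)=\ini_v(g_i)$, so $R_0\subseteq\gr_wR$. Choose monomials in the $g_i$ whose initial forms are a basis of $R_0$. They span $R/\fa_\lambda(v)$ for every $\lambda$. Hence any nonzero $f\in R$ has the same $w$-initial form as some linear combination of these monomials. Their initial forms are linearly independent, so $\ini_w(f)\in R_0$.
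\end{proof}

Let $w$ be a divisorial valuation as in Lemma \ref{lem:gr}, rescaled to a primitive integral vector. Its \emph{test configuration} is
\[
\scX=\Spec\bigoplus_{j\in\bZ}t^{-j}\fa_j(w)\longrightarrow\bA^1_t.
\]
It is the trivial family with fiber $X$ over $t\neq0$, and its central fiber is $X_0$. Given a nonzero form $\tau$ on $X$, there is a unique $j$ such that the relative form $t^j\tau$ is regular and nonvanishing at the generic point of $X_0$. The restriction of $t^j\tau$ to $X_0$ is the \emph{specialization} of $\tau$.

\begin{prop}\label{prop:special}
Let $\tau$ be a nonzero $p$-form on $X$. For every divisorial $w$ close enough to $v$, the specialization of $\tau$ is $\ini_v(\tau)$. This form is regular on the smooth locus of $X_0$. If $p=n$ and $\tau$ generates $\omega_X$, then $\ini_v(\tau)$ generates $\omega_{X_0}$.
\end{prop}

\begin{proof}
For $f\in\bC(X)^*$, the function $t^{-w(f)}f$ is a unit at the generic point of $X_0$, and it restricts to $\ini_w(f)$. Applying this to the $y_i$, we see that the $\rd y_i/y_i$ form a basis of $\Omega^1_{\scX/\bA^1}$ at that point. Applying it to the coefficients of $\tau$ in this basis, we see that $t^{-w(\tau)}\tau$ is regular there and restricts to $\ini_w(\tau)$. The first claim now follows from \eqref{eq:nearby}.

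The smooth locus of $\scX\to\bA^1$ contains the smooth locus of $X_0$. On it, $t^{-w(\tau)}\tau$ is regular in codimension one, hence everywhere. If $\tau$ generates $\omega_X$, then this relative $n$-form has no zeros in codimension one, hence none at all.
\end{proof}

\section{Slopes of tangent sheaves}\label{s:slope}

In this section $D$ is a klt Fano variety of dimension $N\ge2$, with function field $K$. The degree of a Weil divisor $B$ is
\[
\deg B=\frac{B\cdot(-K_D)^{N-1}}{(-K_D)^N},
\]
and slopes on $D$ refer to this degree. Slopes on a projective space refer to $\cO(1)$. We fix a canonical divisor, so that $H^0(-mK_D)\subseteq K$.

We use the basic theory of slopes in characteristic zero. Semistability is preserved by tensor products modulo torsion, by finite pullback, and by restriction to general complete intersection curves of large degree \cite[Theorem 3.1.4, Lemma 3.2.2 and Chapter 7]{HL10}. A vector bundle on a curve is ample if and only if its minimal slope is positive \cite{Har71}.

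\begin{defn}
Let $t_1,\dots,t_e$ be algebraically independent elements of $K$, where $e\ge1$, and view $\bC(t)=\bC(t_1,\dots,t_e)$ as the function field of $\bP^e$. Let $W$ be a finite dimensional $\bC$-subspace of a $\bC(t)$-vector space, for instance of $K$. Put
\[
W^+=W+t_1W+\dots+t_eW.
\]
The \emph{relations} of $W$ are the elements of the kernel of $W\otimes_\bC\bC(t)\to\bC(t)\cdot W$. Let $\cE(W)$ and $\cE_D(W)$ be the torsion free quotients of $W\otimes\cO_{\bP^e}$ and $W\otimes\cO_D$ whose kernels are generically spanned by the relations. For $W\neq0$, put $\lambda(W)=\mu_{\min}(\cE(W))\ge0$.
\end{defn}

We shall bound $\mu_{\min}(\cE_D(W))$ from above and $\lambda(W)$ from below, both on average, and then choose the $t_i$ so that the two can be compared.

\subsection{Frobenius splitting}

\begin{prop}\label{prop:Frob}
Let $\cF\subseteq T_D$ be the sheaf of vector fields that kill $t_1,\dots,t_e$. Let $mK_D$ be Cartier, and let $0\ne s_i\in W_i\subseteq H^0(-mK_D)$ for $1\le i\le d$. Let $c>0$ be a rational number such that $cdm<1$ and $(D,\Delta=c\sum\dv(s_i))$ is klt. Then
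\[
c\sum_{i=1}^d\mu_{\min}(\cE_D(W_i))\le1-\deg\cF.
\]
\end{prop}

\begin{proof}
Write $\cE_i=\cE_D(W_i)$, and fix rational numbers $\mu_i<\mu_{\min}(\cE_i)$. On a general complete intersection curve of large degree, the $\bQ$-twisted bundles $\cE_i\langle\mu_iK_D\rangle$ are ample.

Spread out all the data, including this curve and bases of the relations, and reduce to an algebraically closed field $k$ of large characteristic $\ell$. We keep the same notation. The $\rd t_j$ remain linearly independent, $\cF$ remains their annihilator, and the kernel of $W_i\otimes\cO_D\to\cE_i$ remains generically spanned by $k(t)$-linear relations. Ampleness is an open condition, so the $\cE_i\langle\mu_iK_D\rangle$ are still ample on a general complete intersection curve of the chosen degree.

The pair $(D,\Delta)$ is klt and $-(K_D+\Delta)$ is ample. By \cite[Theorem 1.2]{SS10}, such a pair has globally $F$-regular type. So we can choose the reduction, with $\ell$ arbitrarily large, such that $\cO_D\to F^q_*\cO_D(\lceil(\ell^q-1)\Delta\rceil)$ splits for some $q\ge1$, where $F$ is the Frobenius morphism. Put
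\[
a=\lfloor(\ell-1)c\rfloor,\qquad \Gamma=a\sum\dv(s_i).
\]
Since $\ell^{q-1}\Gamma\le(\ell^q-1)\Delta$, the split map factors through $\cO_D\to F_*\cO_D(\Gamma)$, which therefore splits too. By duality, this means that the trace $\Tr\colon F_*\cO_D((1-\ell)K_D)\to\cO_D$ satisfies
\begin{equation}\label{eq:trace}
\Tr(s_0s_1^a\cdots s_d^a)=1
\end{equation}
for some section $s_0$ of $-(\ell-1-adm)K_D$.

Factor $F$ as $D\xrightarrow{\pi}D_1\xrightarrow{\pi'}D$, where $D_1=D/\cF$ is the normal variety with function field $K^\ell(t_1,\dots,t_e)$. We work on a big open subset where both $D$ and $D_1$ are smooth. There, $\Tr$ factors through the twisted trace of $\pi$,
\[
\Phi\colon\pi_*\cO_D((1-\ell)K_D)\longrightarrow\cM:=\cO_{D_1}(K_{D_1}-\pi'^*K_D).
\]
The canonical class of the quotient satisfies $\pi^*K_{D_1}\sim K_D-(\ell-1)c_1(\cF)$, see \cite{Eke87} or \cite[Proposition 2.10]{PW22}. Therefore
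\[
\deg\pi^*\cM=(\ell-1)(1-\deg\cF).
\]

Now consider the map
\[
\Big(\bigotimes_{i=1}^dW_i^{\otimes a}\Big)\otimes\cO_D\longrightarrow\pi^*\cM,\qquad f_1\otimes\dots\otimes f_{ad}\longmapsto\pi^*\Phi(s_0f_1\cdots f_{ad}).
\]
It is nonzero by \eqref{eq:trace}. Generically $\Phi$ is linear over the function field of $D_1$, which contains $k(t)$. So the map kills the relations in each factor, and it induces a nonzero map $\bigotimes_i\cE_i^{\otimes a}\to\pi^*\cM$. Restrict this to a general complete intersection curve. Tensor products of ample bundles are ample in every characteristic \cite{Bar71}, so
\[
a\sum\mu_i\le(\ell-1)(1-\deg\cF).
\]
Divide by $\ell-1$, let $\ell\to\infty$, and then let $\mu_i\to\mu_{\min}(\cE_i)$.
\end{proof}

\subsection{Counting on projective space}

\begin{lem}\label{lem:count}
Let $V$ be a $d$-dimensional $\bC$-subspace of a $\bC(t)$-vector space. Then there are a basis $s_1,\dots,s_d$ of $V$ and subspaces $W_i\subseteq V$ with $s_i\in W_i$ such that
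\[
\dim V^+-\dim V\ge\sum_{i=1}^d\frac{e-1}{1+\frac e{e+1}\lambda(W_i)}.
\]
\end{lem}

\begin{proof}
Suppose first that $\cQ=\cE(V)$ is semistable, of slope $\lambda$. We show that any basis works, with $W_i=V$. On the big open subset where $\cQ$ is locally free, let $\cK_j\subseteq V\otimes\cO_{\bP^e}$ be the kernel of the map to the bundle of jets of $\cQ$ of order less than $j$. Then $\cK_0=V\otimes\cO_{\bP^e}$, and $\cK_j=0$ for large $j$. Let $g_j$ be the rank of $\cK_j/\cK_{j+1}$. This quotient embeds in $\Sym^j\Omega^1_{\bP^e}\otimes\cQ$, which is semistable of slope $\lambda-j\frac{e+1}e$ because $\Omega^1_{\bP^e}$ is stable. Adding up degrees gives $0\le\sum_jg_j(\lambda-j\frac{e+1}e)$, that is,
\begin{equation}\label{eq:order}
\frac1d\sum_jjg_j\le\frac e{e+1}\lambda.
\end{equation}

Translating the $t_i$ does not change $V^+$, so we may assume that the origin is a general point. The leading Taylor terms of elements of $V$ at the origin then form subspaces $G_j\subseteq\bC[t]_j\otimes\cQ|_0$ of dimension $g_j$. The leading terms of $V^+$ in degree $j+1$ include $\sum_it_iG_j$. We claim that
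\[
\dim\sum_it_iG_j\ge\frac{j+e}{j+1}\,g_j.
\]
To see this, fix a basis of $\cQ|_0$ and a monomial order. If $t^ab$ is one of the $g_j$ initial monomials of $G_j$, then each $t_it^ab$ is an initial monomial of $\sum_it_iG_j$. Let $t^ab$ send the amount $a_i+1$ to $t_it^ab$. Each initial monomial of $G_j$ sends $j+e$ in total. Each monomial of degree $j+1$ receives at most the sum of its exponents, which is $j+1$. This proves the claim. Hence
\[
\dim V^+-\dim V\ge\sum_jg_j\frac{e-1}{j+1}\ge d\cdot\frac{e-1}{1+\frac e{e+1}\lambda}
\]
by convexity and \eqref{eq:order}.

In general, let $\cE(V)\to\cQ$ be the last Harder--Narasimhan quotient. Let $\overline V\ne0$ and $V_1$ be the image and the kernel of the map from $V$ to the generic stalk of $\cQ$. Then $\cE(\overline V)=\cQ$ is semistable of slope $\lambda(V)$. The surjection $V^+\to\overline V^+$ kills $V_1^+$, so $\dim V^+\ge\dim\overline V^++\dim V_1^+$. Choose a basis and subspaces for $V_1$ by induction on $d$. Extend the basis to $V$, taking $W_i=V$ for the new vectors. The first case, applied to $\overline V$, completes the proof.
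\end{proof}

\subsection{Choice of the first integrals}

Let $\cF\subseteq T_D$ be an algebraically integrable foliation of corank $e$, with $0<e<N$. Thus the field $K'\subseteq K$ of functions killed by $\cF$ has transcendence degree $e$, and $\cF$ is the sheaf of vector fields that kill any given transcendence basis of $K'$.

\begin{lem}\label{lem:proj}
Assume that $\mu_{\min}(\cF)\ge0$, and let $0<\varepsilon<1$. Then there are a transcendence basis $t_1,\dots,t_e$ of $K'$ and an effective Weil divisor $B$ on $D$, with $t_i\in H^0(D,B)$, such that
\[
\mu_{\min}(\cE_D(W))\ge(1-\varepsilon)\deg B\cdot\lambda(W)
\]
for every nonzero finite dimensional subspace $W\subseteq K$.
\end{lem}

\begin{proof}
By a \emph{model} we mean a smooth projective variety $Z$ with function field $K'$. The rational map $f\colon D\dashrightarrow Z$ is defined on a big open subset. For a $\bQ$-divisor $P$ on $Z$, put $h(P)=\deg f^*P$. This is linear in $P$ and unchanged by pullback to a higher model.

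Let $H$ be the pullback of $-K_D$ to a resolution of $f$. If $P$ is nef, the Khovanskii--Teissier inequality \cite[Section 1.6]{Laz04} on that resolution gives
\[
(P^e)\cdot(H^{N-e}\cdot\Lambda)\cdot(H^N)^{e-1}\le(f^*P\cdot H^{N-1})^e,
\]
where $\Lambda$ is a general fiber. The number $H^{N-e}\cdot\Lambda$ is positive and independent of the model. So there is a smallest constant $\gamma>0$ such that $(P^e)\le\gamma\,h(P)^e$ for all nef $P$ on all models. Fix a rational $b>0$ so small that
\[
(1+b)^e(1+b^2)\le1+\frac{eb}{1-\varepsilon}.
\]
Nef divisors are limits of ample ones, so some very ample $M$ on some model $Z$ satisfies $\gamma\,h(M)^e\le(1+b^2)(M^e)$.

Let $P$ be nef on a model dominating $Z$. For every rational $a>0$ with $a\,h(P)\le b\,h(M)$, we have
\[
(M^e)+ea\,(P\cdot M^{e-1})\le(M+aP)^e\le\gamma\,(1+b)^eh(M)^e\le\Big(1+\frac{eb}{1-\varepsilon}\Big)(M^e).
\]
Taking $a$ as large as allowed, we get
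\begin{equation}\label{eq:extremal}
h(P)\ge(1-\varepsilon)\,h(M)\,\frac{P\cdot M^{e-1}}{(M^e)}.
\end{equation}
Choose a finite morphism $g\colon Z\to\bP^e$ with $g^*\cO(1)\cong\cO(M)$. Let the $t_i$ be the affine coordinates, and let $B$ be the pullback to $D$ of the hyperplane at infinity. Then $\deg B=h(M)$.

Given $W$, let $\cQ=\cE_D(W)/\cE'$ be the last Harder--Narasimhan quotient. The relations have coefficients in $K'$, so differentiation along $\cF$ descends from $W\otimes\cO_D$ to $\cE_D(W)$. It induces an $\cO_D$-linear map $\cF\otimes\cE'\to\cQ$. This map is zero, since either $\cE'=0$ or $\mu_{\min}(\cF)+\mu_{\min}(\cE')>\mu(\cQ)$. Thus the kernel of $W\otimes K\to\cQ\otimes K$ is stable under $\cF$. The entries of its reduced echelon basis are then killed by $\cF$, so they lie in $K'$.

Consequently, the rational map from $D$ to a Grassmannian defined by $\cQ$ factors through a morphism from a model $Z'$ dominating $Z$. Let $P$ be the pullback of the Pl\"ucker class to $Z'$. It is nef, and $h(P)=\deg\cQ$. Over a big open subset of $Z$, the universal quotient bundle is a quotient of $g^*\cE(W)$, whose minimal slope with respect to $M$ is $(M^e)\lambda(W)$. Hence $P\cdot M^{e-1}\ge\rk\cQ\cdot(M^e)\lambda(W)$, and \eqref{eq:extremal} gives the lemma.
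\end{proof}

\subsection{The slope bound}

\begin{proof}[Proof of Theorem \ref{main:slope}]
If $T_D$ is semistable, then $\mu_{\max}(T_D)=1/N$. Otherwise let $\cF$ be its maximal destabilizing subsheaf, of rank $r$ and corank $e=N-r$. It is semistable of positive slope. The Lie bracket $\cF\otimes\cF\to T_D/\cF$ vanishes for slope reasons, so $\cF$ is a foliation. It is ample on a general complete intersection curve of large degree. By \cite{BM16} or \cite[Theorem 1]{KST07}, the leaves through such a curve are algebraic. Thus $\cF$ is algebraically integrable.

Fix $0<\varepsilon<1$ and a rational $\delta$ with $0<\delta<\min\{1,\delta(D)\}$. Choose $t_i$ and $B$ by Lemma \ref{lem:proj}. For $m$ large and divisible, let $V=H^0(-mK_D)$ and $d=\dim V$. Since $V^+\subseteq H^0(B-mK_D)$, comparing the Hilbert polynomials of $\cO_D(B)/\cO_D$ and $\cO_D$ gives
\[
\frac{\dim V^+-\dim V}{d}\le\frac{N\deg B+o(1)}m.
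\]
Take $s_i\in W_i$ from Lemma \ref{lem:count}, and let $\bar\lambda$ be the average of the $\lambda(W_i)$. By convexity, the left side is at least $(e-1)/(1+\frac e{e+1}\bar\lambda)$. Therefore
\[
\frac{\bar\lambda\deg B}m\ge\frac{e^2-1}{eN}-o(1).
\]
By \eqref{eq:basis}, Proposition \ref{prop:Frob} applies with $c=\delta/(md)$. Together with Lemma \ref{lem:proj}, it gives
\[
1-\deg\cF\ge\delta(1-\varepsilon)\frac{\bar\lambda\deg B}m.
\]
Letting $m\to\infty$ and then $\varepsilon\to0$, we find $1-\deg\cF\ge\frac\delta N\big(e-\frac1e\big)$. Since $er\ge N-1$, this implies
\[
\mu_{\max}(T_D)=\frac{\deg\cF}r\le\frac{1-\delta}r+\frac\delta N\Big(1+\frac1{er}\Big)\le1-\delta+\frac1{N-1}.
\]
Finally, let $\delta\to\min\{1,\delta(D)\}$.
\end{proof}

\section{Stability and non-degeneracy}\label{s:nondeg}

\begin{thm}\label{thm:weight}
Let $(X;\xi)$ be a K-semistable Fano cone of dimension $n$. If $\tau$ is a nonzero homogeneous $p$-form on $X$ of $\xi$-weight $w$, then $w\ge\frac pnA_X(\xi)$.
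\end{thm}

\begin{proof}
Rescale $\xi$ so that $A_X(\xi)=n$, and fix $k\ge4$. By Lemma \ref{lem:product}, the cone $X'=X\times\bA^k$ is K-semistable for $\xi'=(\xi,1,\dots,1)$. We have $A_{X'}(\xi')=n+k$, and the form
\[
\tau'=\tau\wedge\rd z_1\wedge\dots\wedge\rd z_k
\]
has $\xi'$-weight $w+k$.

Choose integral cocharacters $\xi_j$ with $\xi_j/j\to\xi$, and put $\zeta_j=(\xi_j,j+1,\dots,j+k)$. For large $j$ this is a Reeb vector on $X'$. It acts freely wherever at most one $z_i$ vanishes, because two of the nonzero coordinates then have consecutive weights. Let $D_j$ be the quotient, of dimension $N=n+k-1$. Let $L_j$ be as in \eqref{eq:cone}, and let $w_j$ be the $\zeta_j$-weight of $\tau'$.

The form $\iota_{\zeta_j}\tau'$ is nonzero, since its part not involving $\rd z_1$ is $\pm(j+1)z_1\,\tau\wedge\rd z_2\wedge\dots\wedge\rd z_k$. It has weight $w_j$ and is killed by $\iota_{\zeta_j}$. So over a big open subset of $D_j$, it descends to a nonzero section of
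\[
\Omega^{p+k-1}_{D_j}(w_jL_j)\cong\wedge^{n-p}T_{D_j}\otimes\cO(K_{D_j}+w_jL_j).
\]
As $\deg L_j=1/A_{X'}(\zeta_j)$, it follows that
\[
1-\frac{w_j}{A_{X'}(\zeta_j)}\le(n-p)\,\mu_{\max}(T_{D_j}).
\]
Let $j\to\infty$. By Theorem \ref{main:slope} and Lemma \ref{lem:delta},
\[
\frac{n-w}{n+k}=1-\frac{w+k}{n+k}\le\frac{n-p}{n+k-2}.
\]
Multiplying by $n+k$ and letting $k\to\infty$ gives $w\ge p$.
\end{proof}

\begin{thm}\label{thm:nondeg}
Let $\sigma$ be a non-degenerate $p$-form on a klt singularity $x\in X$ of dimension $n$. Let $v$ be the minimizer, let $(X_0;\xi)$ be the stable degeneration, and fix a log smooth model adapted to $v$. Then $\sigma_0=\ini_v(\sigma)$ is a non-degenerate $p$-form on $X_0$. It is $\bT_0$-homogeneous of $\xi$-weight $\frac pnA_{X_0}(\xi)$, and it is closed if $\sigma$ is closed.

Moreover, every divisorial monomial valuation close enough to $v$ is given by a Koll\'ar component whose test configuration has central fiber $X_0$ and specializes $\sigma$ to $\sigma_0$.
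\end{thm}

\begin{proof}
By Proposition \ref{prop:special}, $\sigma_0$ is a nonzero homogeneous $p$-form on $X_0$, and $\ini_v(\sigma^{n/p})$ is a homogeneous generator of $\omega_{X_0}$. The latter has weight $A_{X_0}(\xi)$. Using Theorem \ref{thm:weight} for the last step, we get
\[
A_{X_0}(\xi)=v(\sigma^{n/p})\ge\frac np\,v(\sigma)\ge A_{X_0}(\xi).
\]
So equality holds throughout. The part of $\sigma^{n/p}$ of weight $\frac npv(\sigma)$ is $\sigma_0^{n/p}$. Hence $\sigma_0^{n/p}=\ini_v(\sigma^{n/p})$ generates $\omega_{X_0}$. Closedness passes to $\sigma_0$ because $\rd$ preserves weights. The last assertion follows from Theorem \ref{thm:SDC}(3), Lemma \ref{lem:gr} and Proposition \ref{prop:special}.
\end{proof}

\section{Kaledin's conjecture}\label{s:Kaledin}

Let $(x\in X=\Spec(R),\sigma)$ be a symplectic singularity of dimension $n$. Scale the minimizer $v$ so that $A_{X_0}(\xi)=n$. By Theorem \ref{thm:nondeg}, $\sigma_0=\ini_v(\sigma)$ is a $\bT_0$-homogeneous symplectic form of weight $2$ on the K-semistable Fano cone $(X_0;\xi)$. Thus the following statement contains Theorem \ref{main:Kaledin}.

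\begin{thm}\label{thm:Kaledin}
There is a formal isomorphism $(x\in X,\sigma)^\wedge\cong(x_0\in X_0,\sigma_0)^\wedge$.

If $\sigma$ is homogeneous for a good action of a torus $\bT_X$ on $X$, then there is an algebraic isomorphism $(x\in X,\sigma)\cong(x_0\in X_0,\sigma_0)$ under which the actions of $\bT_X$ and $\bT_0$ commute. In particular, they extend to the action of a single torus for which the form is homogeneous.
\end{thm}

Let $\hR$ be the completion of $R$ at $x$. A \emph{formal $p$-form} is an element of $\Omega^{[p]}_X\otimes\hR$. This module is the double dual of the module of continuous K\"ahler $p$-forms, so it depends only on $\hR$. The expansion \eqref{eq:expansion} extends to formal forms by continuity. If the expansion of a formal form is nonzero, then its initial form equals that of any close algebraic approximation. By Proposition \ref{prop:special}, it is therefore a reflexive form on $X_0$.

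We need the exactness of $\sigma$, which is due to Kaledin \cite[Corollary 2.8]{Kal06}. We recall the argument.

\begin{lem}\label{lem:exact}
There is a formal $1$-form $\alpha$ with $\rd\alpha=\sigma$.
\end{lem}

\begin{proof}
Let $\pi\colon X'\to X$ be a projective resolution such that $G=\pi^{-1}(x)_{\rm red}$ is a simple normal crossing divisor. By \cite[Theorem 1.4]{GKKP11}, $\sigma$ extends to a holomorphic form on $X'$. We work in the analytic topology near $G$. Since klt singularities are rational, $R^i\pi_*\cO_{X'}=0$ for $i>0$.

The case $i=2$ shows that $\bar\sigma$ is $\bar\partial$-exact near $G$. By Hodge theory, $\sigma$ then pulls back to zero on every component of $G$. These pullbacks represent the class of $\sigma$ in the Mayer--Vietoris de Rham complex that computes $H^2(G,\bC)=(R^2\pi_*\bC)_x$, so this class vanishes. The obstruction to a holomorphic primitive lies in $(R^1\pi_*\Omega^1_{X',\rm closed})_x$. By the case $i=1$, this group injects into $(R^2\pi_*\bC)_x$. So $\sigma$ has a holomorphic primitive near $G$, and we take its completion at $x$.
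\end{proof}

From now on we regard $\xi$ as the Euler derivation of $R_0$, which acts by $\lambda$ in degree $\lambda$. We write $\fa_\lambda=\fa_\lambda(v)$.

\begin{lem}\label{lem:Euler}
There is a continuous derivation $\theta$ of $\hR$ such that
\begin{equation}\label{eq:Euler}
\cL_\theta\sigma=2\sigma\qquad\text{and}\qquad(\theta-\lambda)(\fa_\lambda\hR)\subseteq\fa_{>\lambda}\hR\quad\text{for all }\lambda.
\end{equation}
\end{lem}

\begin{proof}
Put $\alpha_0=\frac12\iota_\xi\sigma_0$, so that $\rd\alpha_0=\sigma_0$. We first find a primitive $\alpha$ of $\sigma$ with $\ini_v(\alpha)=\alpha_0$. By Cartan's formula, a nonzero closed $1$-form $\beta$ of weight $\lambda>0$ on $X_0$ is the differential of the regular function $\iota_\xi\beta/\lambda$. Lifting this function to $g\in\fa_\lambda$, we get $\beta=\ini_v(\rd g)$.

Start with any $\alpha$ from Lemma \ref{lem:exact}, and let $\lambda=v(\alpha)$. Then $\lambda\le2$ because $\rd\alpha=\sigma$, and $\lambda\ge1$ by Theorem \ref{thm:weight}. If $\lambda<2$, then $\ini_v(\alpha)$ is closed, so subtracting a suitable $\rd g$ increases $v(\alpha)$. This can happen only finitely often, since $R_0$ has only finitely many degrees below $2$. So we may assume that $\lambda=2$. Then $\ini_v(\alpha)-\alpha_0$ is closed, and at most one more correction gives $\ini_v(\alpha)=\alpha_0$.

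Contraction with $\sigma$ identifies $T_X$ with $\Omega^{[1]}_X$. Define $\theta\in T_X\otimes\hR$ by $\iota_\theta\sigma=2\alpha$. Then $\cL_\theta\sigma=2\sigma$. Let $f\in\hR$ have $v(f)=\lambda$ and initial form $f_0$. Contracting the zero forms $\rd f\wedge\sigma^{n/2}$ and $\rd f_0\wedge\sigma_0^{n/2}$ with $\theta$ and $\xi$ respectively gives
\[
\theta(f)\,\sigma^{n/2}=n\,\rd f\wedge\alpha\wedge\sigma^{n/2-1},\qquad \lambda f_0\,\sigma_0^{n/2}=n\,\rd f_0\wedge\alpha_0\wedge\sigma_0^{n/2-1}.
\]
The two right sides differ by terms of weight greater than $\lambda+n$. Hence all terms of $(\theta(f)-\lambda f)\sigma^{n/2}$ have weight greater than $\lambda+n$. As $v(\sigma^{n/2})=n$, we conclude that $v(\theta(f)-\lambda f)>\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kaledin}]
Let $\theta$ satisfy \eqref{eq:Euler}. It acts on the finite dimensional space $R/\fa_\mu$, and it acts by distinct scalars on the graded pieces $\fa_\lambda/\fa_{>\lambda}$ with $\lambda<\mu$. So it is diagonalizable there, and its $\lambda$-eigenspace maps isomorphically onto $\fa_\lambda/\fa_{>\lambda}$. By Izumi's inequality \cite{Li18}, the ideals $\fa_\mu$ define the $\fm_x$-adic topology. Passing to the limit gives
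\[
\hR=\prod_\lambda\hR^\lambda,\qquad\hR^\lambda:=\ker(\theta-\lambda)\xrightarrow{\ \sim\ }\fa_\lambda/\fa_{>\lambda}.
\]
By the Leibniz rule, $\hR^\lambda\hR^\mu\subseteq\hR^{\lambda+\mu}$. The inverses of these maps therefore define a ring isomorphism $\Psi\colon\widehat{R_0}\to\hR$ that carries $\xi$ to $\theta$. It satisfies $\ini_v(\Psi(f_0))=f_0$ for homogeneous $f_0\in R_0$.

The same identity holds for homogeneous reflexive forms. Indeed, after multiplication by a nonzero homogeneous function, such a form is a sum of terms $g_0\,\rd g_1\wedge\dots\wedge\rd g_p$ of equal weight with homogeneous $g_i\in R_0$. Now $\cL_\theta\sigma=2\sigma$ says that $\Psi^{-1}(\sigma)$ is homogeneous of weight $2$. Hence $\Psi^{-1}(\sigma)=\ini_v(\sigma)=\sigma_0$, which proves the first assertion.

Suppose now that $\bT_X$ is given. By the uniqueness of the minimizer, it preserves the ideals $\fa_\lambda$. Since the action is good, $\hR$ and $T_X\otimes\hR$ are the products of the weight spaces of $R$ and $H^0(X,T_X)$, and these weight spaces are finite dimensional. Replace $\theta$ by its $\bT_X$-invariant component, which is a derivation of $R$. Both conditions in \eqref{eq:Euler} still hold, as one sees by taking homogeneous components, since $\sigma$ and the $\fa_\lambda$ are homogeneous.

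Each $\bT_X$-weight space of $R$ is now preserved by $\theta$, and it embeds in $R/\fa_\mu$ for large $\mu$. So $\theta$ is diagonalizable on $R$. As $R$ surjects onto every $R/\fa_\mu$, we get $R=\bigoplus_\lambda\hR^\lambda=\Psi(R_0)$. Thus $\Psi$ is algebraic. Finally, $\bT_X$ preserves every $\hR^\lambda$, so its action commutes with that of $\bT_0$.
\end{proof}

\end{document}
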